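\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\operatorname{P}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fA}{\mathfrak A}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Optimal Approximation of the Brownian Minimum]
{Optimal Adaptive Approximation of the\\ Minimum of Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the minimum of a Brownian motion on the unit interval can be approximated from adaptively chosen point evaluations. With $n$ evaluations the minimal $L_p$ error is $\exp(-\Theta(\sqrt n/p))$, and our upper and lower bounds for the constant in the exponent differ by a factor less than $\sqrt2$. If only the expected number of evaluations is bounded by $n$, we find the exact constant: the minimal error is $\exp(-(1+o(1))\sqrt{n/p})$. In particular, adaptive stopping strictly improves the exponent.
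\end{abstract}

\maketitle

%-------------------------------------------------------------------
\section{Introduction}\label{sec:intro}

Let $W$ be a Brownian motion on $[0,1]$. We ask how well
\begin{align*}
	M=\min_{0\le t\le1}W(t)
\end{align*}
can be approximated in the $L_p$-norm by an algorithm that evaluates the path at finitely many points, each of which may depend on the values seen before. This is a basic model problem in the average-case analysis of global optimization. It also arises in the strong approximation of squared Bessel processes \cite{HH}, and algorithms developed for it have been adapted to quantile computation in change-point analysis \cite{FHHRS}.

Nonadaptive algorithms with $n$ evaluations achieve the order $n^{-1/2}$ and no better, as shown by Ritter \cite{Ritter}. Calvin, Hefter, and Herzwurm \cite{CHH} analyzed an adaptive algorithm from \cite{Calvin2011}. They proved that, for given $p$ and $r$ and a suitable choice of its parameter, the $L_p$ error after $n$ evaluations is $O(n^{-r})$. Grill, Valko, and Munos \cite{GVM} then constructed an algorithm whose error exceeds $\eps$ with probability at most $\eps$ and which makes $O(\log^2(1/\eps))$ evaluations on average. This yields an $L_p$ error of at most $\exp(-c\sqrt n)$, with an unspecified $c>0$, if $n$ bounds the \emph{expected} number of evaluations. See \cite{WS} for a bisection method for the Brownian bridge and \cite{WTS} for noisy evaluations. In the other direction, the best bound for adaptive algorithms that we know of is due to Calvin \cite{Calvin2007}: the error is at least of order $\exp(-cn/\log n)$.

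In this paper we close the gap between $\sqrt n$ and $n/\log n$. For a fixed number $n$ of evaluations, which is the setting of \cite{CHH}, we construct an algorithm with $L_p$ error at most $\exp(-(1+o(1))\sqrt{n/2}/p)$ for all $p\ge1$ simultaneously. We also show that no algorithm can improve the exponent by a factor of $\sqrt2$. For a bounded expected number of evaluations we determine the exponent including its constant. Finally, the problem studied in \cite{GVM} turns out to require exactly $(2+o(1))\log^2(1/\eps)$ evaluations on average.

\bigskip
Several ingredients come from earlier work. The quantity $\rho_J$ below, its integral representation, and the comparison of the cost with an integral of $(W-M)^{-2}$ are taken from \cite{Calvin2001,CHH}. Refining only those dyadic intervals whose values are close to the best observed one is the principle of \cite{GVM}. Both \cite{CHH} and \cite{GVM} decompose the path at its extremum, as we do for the lower bounds. What we add is a non-dyadic test that avoids the constant-factor loss of bisection, a confidence level that is lowered according to the work done so far, a supermartingale argument that controls this work on rare events, and the lower bounds.

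\bigskip
Section~\ref{sec:algo} contains the algorithm and the results, Theorems~\ref{thm:fixed}--\ref{thm:pac}. The remaining sections contain the proofs.

%-------------------------------------------------------------------
\section{Algorithm and Main Results}\label{sec:algo}

An \emph{algorithm} evaluates $W$ sequentially at points of $[0,1]$, stops after $\nu<\infty$ evaluations, and returns a number $\widehat M$. The next site, the decision to stop, and the output are arbitrary measurable functions of the values observed so far and of an independent random seed. The value $W(0)=0$ is free. We consider
\begin{align*}
	e_p(n)&=\inf\bigl\{(\E|\widehat M-M|^p)^{1/p}:\ \nu\le n\bigr\},\\
	\bar e_p(n)&=\inf\bigl\{(\E|\widehat M-M|^p)^{1/p}:\ \E\nu\le n\bigr\},\\
	n(\eps,\delta)&=\inf\bigl\{\E\nu:\ \prob(|\widehat M-M|>\eps)\le\delta\bigr\},
\end{align*}
where the infima range over all algorithms.

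For an interval $J=[s,t]$ let $\ell_J$ be the affine function that agrees with $W$ at $s$ and $t$. For $y<\min(W(s),W(t))$ put
\begin{align}\label{eq:rho}
	\rho_J(y)=\frac{t-s}{(W(s)-y)(W(t)-y)}=\int_J\frac{\dd u}{(\ell_J(u)-y)^2}.
\end{align}
Given the observations of an algorithm, the pieces of the path between neighboring sites are independent Brownian bridges. For such a piece $J$ we have, see \cite[IV.4]{BS},
\begin{align}\label{eq:bridge}
	\prob\Bigl(\min_JW\le y\Bigr)=\exp(-2/\rho_J(y)),
	\qquad
	\prob\Bigl(\min_J(W-\ell_J)\le -x\Bigr)=\exp(-2x^2/|J|)
\end{align}
for $x>0$.

\bigskip
Our algorithm has a large parameter $K$ and works in rounds $j=0,\dots,R$. Let
\begin{gather*}
	\eta=\frac1{\log K},\qquad \theta=\frac{1-3\eta}8,\qquad \Lambda=K^{3/4},\qquad h_j=\sqrt{\Lambda2^{-j}},\\
	R=\left\lceil 2\log_2(Ke^K)\right\rceil .
\end{gather*}
At the start of round $j$ there is a set $\cO_j$ of \emph{open} dyadic intervals of length $2^{-j}$, at whose endpoints $W$ is known. Initially we evaluate $W(1)$ and set $\cO_0=\{[0,1]\}$ and $\mu_{-1}=0$. Round $j$ consists of three steps.

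\begin{enumerate}
\item Let $m_j$ be the smallest value of $W$ at an endpoint of an interval in $\cO_j$. Call $J\in\cO_j$ \emph{high} if both of its endpoint values are at least $m_j+h_j$. Let $\cH_j$ be the set of high intervals, put
\begin{align*}
	\mu_j=\mu_{j-1}+\sum_{J\in\cH_j}\rho_J(m_j),
\end{align*}
and compute a \emph{level} $L_j\ge0$ by one of the rules below.

\item \emph{Test} each $J\in\cH_j$. That is, divide $J$ into $\max(1,\lceil L_j\rho_J(m_j)/2\rceil)$ subintervals over which $(\ell_J-m_j)^{-2}$ has equal integrals, and evaluate $W$ at the division points. If $W\ge\ell_J-\eta h_j$ at all these points, then $J$ passes the test and is \emph{discarded}. Otherwise we say that $J$ raises an \emph{alarm}.

\item Let $\cK_j$ be the set of intervals in $\cO_j$ that were not discarded. Stop if $j=R$ or if $\sum_{i\le j}|\cK_i|>\eta K^2$. Otherwise evaluate $W$ at the midpoints of the intervals in $\cK_j$, and let $\cO_{j+1}$ consist of their halves.
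\end{enumerate}
We denote the last round by $j^*$. The output $\widehat M$ is the smallest observed value, including $W(0)$, and $\Delta=\widehat M-M\ge0$ is the error.

If the number of evaluations is fixed, we use the levels
\begin{align}\label{eq:L1}
	L_j=(K-\theta\mu_j)^+ .
\end{align}
Otherwise we use
\begin{align}\label{eq:L2}
	L_j=f(2^{-j/2}),\qquad\text{where}\quad f(x)=K\cdot g\bigl(1+\log(x)/K\bigr).
\end{align}
Throughout the paper, $g\colon\R\to[0,\infty[$ is either $g(u)=p\,u^+$ or a positive constant.

\begin{thm}\label{thm:fixed}
For every $p\in[1,\infty[$ we have, as $n\to\infty$,
\begin{align*}
	\exp\left(-(1+o(1))\sqrt{1-\frac1{3p}}\cdot\frac{\sqrt n}{p}\right)
	\le e_p(n)\le
	\exp\left(-(1+o(1))\frac1{\sqrt2}\cdot\frac{\sqrt n}{p}\right).
\end{align*}
The upper bound is attained by the algorithm with levels \eqref{eq:L1}, which does not depend on~$p$.
\end{thm}

\begin{thm}\label{thm:mean}
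For every $p\in[1,\infty[$ we have, as $n\to\infty$,
\begin{align*}
	\bar e_p(n)=\exp\left(-(1+o(1))\sqrt{n/p}\right).
\end{align*}
\end{thm}

\begin{thm}\label{thm:pac}
For every $r>0$ we have, as $\eps\to0$,
\begin{align*}
	n(\eps,\eps^r)=(2r+o(1))\log^2(1/\eps).
\end{align*}
\end{thm}

\begin{rem}
The two constants in Theorem~\ref{thm:fixed} differ by the factor $\sqrt{2-2/(3p)}$, which is less than $\sqrt2$ and equals $2/\sqrt3\approx1.155$ for $p=1$. We do not determine the exact constant in this setting. The lower bound is nevertheless strong enough to separate $e_p$ from $\bar e_p$ for every $p\ge1$. The results are asymptotic, and we have not tried to optimize the $o(1)$ terms.
\end{rem}

\begin{rem}
Unlike the algorithm of \cite{CHH}, ours needs to know $n$. If it is run successively with budgets $2,4,8,\dots$, then after $n$ evaluations a run with budget at least $n/4$ has been completed. This gives a single adaptive sequence of sites whose discrete minimum has $L_p$ error at most $\exp(-(1+o(1))\sqrt{n/8}/p)$ for all $p\ge1$.
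\end{rem}

The constants can be understood as follows. Write
\begin{align*}
	X=W-M .
\end{align*}
By \eqref{eq:bridge}, ruling out a new minimum at height $X$ with confidence $1-e^{-L}$ requires a mesh of about $2X^2/L$. The cost is therefore about $\frac12\int LX^{-2}\dd t$. A typical path contributes $4$ to $\int X^{-2}\dd t$ per unit of $\log X$, and an $L_p$ error $\eps$ requires $L\approx p\log(X/\eps)$. This gives the cost $p\log^2(1/\eps)$ of Theorem~\ref{thm:mean}. With a fixed budget, the rare paths with large $\int X^{-2}\dd t$ matter. Each additional unit of this integral reduces the probability by a factor of about $e^{-1/8}$, where $1/8$ is the critical constant in Hardy's inequality. Rule \eqref{eq:L1} lowers the level by just this amount.

Section~\ref{sec:det} bounds the number of evaluations, from above and from below, for paths in certain sets. Section~\ref{sec:prob} estimates the probabilities of these sets and the errors, and Section~\ref{sec:proof} completes the proofs. All statements are made for sufficiently large $K$. The letter $c$ denotes positive constants that may change from line to line. These constants, the threshold for $K$, and the $o$- and $O$-terms may depend on $p$, $g$, and the function $z$ and the number $U'$ introduced below, but on nothing else.

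%-------------------------------------------------------------------
\section{Non-probabilistic Arguments}\label{sec:det}

We start with some simple facts about our algorithm. We have $R\le3K$, $K2^{-R/2}\le e^{-K}$, and $L_j\le cK$. An interval with endpoint value $m_j$ is not high, so $m_{j+1}\le m_j$. A high interval satisfies $\rho_J(m_j)\le1/\Lambda$. At most $1+2\eta K^2\le K^2$ intervals are ever open. The test of $J$ takes at most $L_j\rho_J(m_j)/2$ evaluations, and hence
\begin{align}\label{eq:cost}
	\nu\le1+\eta K^2+\frac12\sum_{j\le j^*}L_j(\mu_j-\mu_{j-1})\le K^3 .
\end{align}

An alarm in round $j$ depends on values of $W$ off the grid $2^{-j}\mathbb Z$. The following device removes this dependence. Let $B=\lceil\sqrt K\rceil$, and let $\Pi$ be the set of all subsets of $\{0,\dots,R\}\times\{1,\dots,\lfloor K^2\rfloor\}$ with at most $B$ elements. Then
\begin{align}\label{eq:Pi}
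	|\Pi|\le K^{4B}\le \exp(K^{2/3}).
\end{align}
For $\pi\in\Pi$ the \emph{$\pi$-run} is defined like the algorithm, except that the outcomes of the tests are ignored. Instead, a high interval is kept if it is the $i$-th interval of $\cO_j$ from the left with $(j,i)\in\pi$, and it is discarded otherwise. If $\pi$ is the set of positions $(j,i)$ of all alarms, then the $\pi$-run coincides with the true run. The facts above hold for every $\pi$-run, and we use the same notation for all runs.

\subsection{Upper Bound on the Number of Bisections}

Fix $\pi\in\Pi$. For $j\le j^*$ define, in the $\pi$-run,
\begin{gather*}
	\alpha_j=\sum_{J\in\cK_j}\rho_J(m_j-\eta h_j),\qquad
	\omega_j=2^{j/2}\max_{[s,t]\in\cO_j}|W(t)-W(s)|,\\
	\xi_j=2^{j/2+1}\max_{[s,t]\in\cO_j}\left|W\left(\frac{s+t}2\right)-\frac{W(s)+W(t)}2\right|.
\end{gather*}
Let $F_\pi$ be the set of paths with
\begin{align*}
	\max_{j\le j^*}(\mu_j+\alpha_j)\le K\log^2K
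	\qquad\text{and}\qquad
	\omega_0^2+\sum_{j\le j^*}\xi_j^2\le K\log^2K .
\end{align*}

\begin{lem}\label{lem:cap}
On $F_\pi$ the $\pi$-run satisfies $j^*=R$.
\end{lem}
\begin{proof}
As in \cite{CHH}, we have $\omega_{j+1}\le(\omega_j+\xi_j)/\sqrt2$. The triangle inequality in $\ell_2$ thus gives
\begin{align}\label{eq:omega}
	\sum_{j\le j^*}(\omega_j+\xi_j)^2\le cK\log^2K .
\end{align}
If $J\in\cO_j$ is not high, its endpoint values exceed $m_j-\eta h_j$ by at most $2h_j$ and $2h_j+2^{-j/2}\omega_j$, respectively. Hence
\begin{align*}
	\rho_J(m_j-\eta h_j)\ge\frac1{2\sqrt\Lambda\,(2\sqrt\Lambda+\omega_j)}\ge\frac{c}{K^{7/8}\log K}.
\end{align*}
At most $B$ high intervals are kept, so the bound on $\alpha_j$ yields
\begin{align}\label{eq:Kj}
	|\cK_j|\le cK^{15/8}\log^3K .
\end{align}

Let $d_j$ be the number of intervals discarded in round $j$, and note that $d_0=0$. Call a round $j<j^*$ calm if $\omega_j+\xi_j\le K^{15/32}$. Consider, in a calm round, a half of an interval that is not high. Since $m_{j+1}\ge m_j-2^{-j/2-1}\xi_j$, its endpoint values exceed $m_{j+1}$ by at most
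\begin{align*}
	2^{-j/2}\bigl(\sqrt\Lambda+\omega_j+\xi_j\bigr)\le2\cdot2^{-j/2}K^{15/32}.
\end{align*}
If this half is discarded in round $j+1$, it therefore adds at least $K^{-15/16}/8$ to $\mu_{j+1}$. Only $2B$ open intervals are halves of high intervals. Hence the sum of $d_{j+1}$ over all calm rounds is at most $8K^{31/16}\log^2K+2B$. By \eqref{eq:omega}, at most $cK^{1/16}\log^2K$ rounds are not calm, and for these we use $d_{j+1}\le2|\cK_j|$ and \eqref{eq:Kj}. Altogether,
\begin{align*}
	\sum_{j\le j^*}d_j\le cK^{31/16}\log^5K .
\end{align*}
Summing the identity $|\cK_{j+1}|+d_{j+1}=2|\cK_j|$ over $j<j^*$, we obtain
\begin{align*}
	\sum_{j\le j^*}|\cK_j|\le2|\cK_{j^*}|+\sum_{j\le j^*}d_j<\eta K^2 .
\end{align*}
So the run can only have stopped because $j^*=R$.
\end{proof}

\subsection{Upper Bound on the Cost of the Tests}

Let $H$ be the set of paths for which, in the $\emptyset$-run, $\max_J|W-\ell_J|\le\eta h_j$ for all $j\le j^*$ and all $J\in\cO_j$.

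\begin{lem}\label{lem:tests}
On $H$ the algorithm with levels \eqref{eq:L2} satisfies
\begin{align*}
	\nu\le1+\eta K^2+\frac{(1+2\eta)^2}2\int_0^1\frac{f(X(t))}{X(t)^2}\,1\{X(t)\ge2^{-R/2}\}\dd t .
\end{align*}
\end{lem}
\begin{proof}
On $H$ no alarm occurs, so the true run is the $\emptyset$-run. On an interval $J\in\cH_j$ we have $W\ge m_j+(1-\eta)h_j>M$. Thus a minimizer is never discarded, which implies $0\le m_j-M\le\eta h_j$. It follows that on $J\in\cH_j$
\begin{align*}
	2^{-j/2}\le(1-\eta)h_j\le X\le(1+2\eta)(\ell_J-m_j).
\end{align*}
Since $f$ is non-decreasing, \eqref{eq:rho} gives $L_j\rho_J(m_j)\le(1+2\eta)^2\int_Jf(X)X^{-2}\dd t$. All high intervals are discarded, so they do not overlap. Now apply \eqref{eq:cost}.
\end{proof}

\subsection{Lower Bound on the Number of Evaluations}\label{sec:detlower}

Let $z\colon[0,S]\to[0,1]$ be continuously differentiable with $z(0)=0$, $z(S)=1$, $0\le z'\le1$, and $z>0$ on $]0,S]$. Put
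\begin{align}\label{eq:Ukappa}
	U=\int_0^Sg(z(\tau))\dd\tau,\qquad
	\kappa=\int_0^S\bigl(z'(\tau)-1/2\bigr)^2\dd\tau .
\end{align}
The function $\psi(u)=g(u-\eta)\,1\{u\ge2\eta\}$ is non-decreasing. Let $A$ be the set of paths with the following two properties. First, for all $t,t'\in[0,1]$,
\begin{align}\label{eq:A1}
	X(t)\ge e^{-K}\ \text{ and }\ |t'-t|\le X(t)^2/\sqrt K
	\quad\Longrightarrow\quad X(t')\ge(1-\eta)X(t).
\end{align}
Second,
\begin{align}\label{eq:A2}
	\int_0^1\frac{\psi\bigl(1+\log(X(t))/K\bigr)}{X(t)^2}\dd t\ge2K\int_0^S\psi(z(\tau)-\eta)\dd\tau ,
\end{align}
where the integrand on the left is zero if $X(t)=0$.

Consider any partition of $[0,1]$ into $N$ intervals $J$. Let $m$ be the smallest value of $W$ at the partition points, and put
\begin{align}\label{eq:q}
	q_J(y)=2/\rho_J(m-y),\qquad q(y)=\min_Jq_J(y),\qquad y>0 .
\end{align}

\begin{lem}\label{lem:count}
If the path belongs to $A$ and $q(y)\ge f(y)$ for all $y\ge e^{-(1-\eta)K}$, then $N\ge(U-o(1))K^2$.
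\end{lem}
\begin{proof}
Fix $J$, and let $x=\max_JX$ and $u=1+\log(x)/K$. If $u<2\eta$, then $J$ contributes nothing to the left side of \eqref{eq:A2}. Suppose that $u\ge2\eta$, and take $y=\eta x$. Since $\log\eta\ge-\eta K$, we have $y\ge e^{-(1-\eta)K}$ and $f(y)\ge K\psi(u)$. The endpoint values of $J$ exceed $m$ by at most $x$, because $m\ge M$. Hence
\begin{align*}
	K\psi(u)\le q_J(y)\le2(1+\eta)^2x^2/|J| .
\end{align*}
As $\psi(u)\ge g(\eta)\ge c\eta$, this shows $|J|\le x^2/\sqrt K$. Applying \eqref{eq:A1} at a maximizer of $X$ on $J$, we get $X\ge(1-\eta)x$ on $J$. So the contribution of $J$ to the left side of \eqref{eq:A2} is at most
\begin{align*}
	\frac{\psi(u)\,|J|}{(1-\eta)^2x^2}\le\frac{(1+\eta)^2}{(1-\eta)^2}\cdot\frac2K .
\end{align*}
Sum over $J$, and note that $\int_0^S\psi(z(\tau)-\eta)\dd\tau\to U$ by dominated convergence.
\end{proof}

%-------------------------------------------------------------------
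\section{Probabilistic Arguments}\label{sec:prob}

Let $\fG_j=\sigma(W(k2^{-j}):0\le k\le2^j)$. In a $\pi$-run the event $\{j\le j^*\}$ belongs to $\fG_j$. On this event $\cO_j$, $\cK_j$, $m_j$, $\mu_j$, $\alpha_j$, $L_j$, the test points of round $j$, and the decision to stop are all $\fG_j$-measurable.

\subsection{Exponential Moments of \texorpdfstring{$\mu_j$}{mu}}

With the modified Bessel function $I_0$, let
\begin{align*}
	\phi(v)=\sqrt{2\pi v}\,e^{-v}I_0(v),\qquad v>0 .
\end{align*}
The function $\phi$ is bounded. The asymptotic expansions of $I_0$ and $I_0'=I_1$, see \cite[9.7.1]{AS}, give
\begin{align}\label{eq:phi}
	\log\phi(v)=\frac1{8v}+O(v^{-2}),\qquad(\log\phi)'(v)=-\frac1{8v^2}+O(v^{-3})
\end{align}
as $v\to\infty$. Put $\phi_J(y)=\phi(1/\rho_J(y))$ if $y$ is smaller than both endpoint values of $J$, and $\phi_J(y)=0$ otherwise.

The transition density of the two-dimensional Bessel process is, see \cite[Chap.~XI]{RY},
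\begin{align*}
	\frac bT\,e^{-(a^2+b^2)/(2T)}I_0(ab/T)
	=\sqrt{b/a}\cdot\frac{e^{-(a-b)^2/(2T)}}{\sqrt{2\pi T}}\cdot\phi(ab/T),\qquad a,b,T>0 .
\end{align*}
Its Chapman--Kolmogorov equation therefore says that, for a dyadic interval $J$ of length $2^{-j}$ with halves $J'$ and $J''$ and for every $y\in\R$ below the endpoint values of $J$,
\begin{align}\label{eq:mart}
	\E\bigl(\phi_{J'}(y)\phi_{J''}(y)\mid\fG_j\bigr)=\phi_J(y).
\end{align}

\begin{lem}\label{lem:moment}
For all $\pi\in\Pi$ and $j\le R$ the $\pi$-run satisfies
\begin{align*}
	\E\bigl(\exp(\theta\mu_j+\alpha_j/16)\cdot1\{j\le j^*\}\bigr)\le c\cdot2^{j/2}.
\end{align*}
\end{lem}
\begin{proof}
Write $w_j=\eta h_j$. Let $\mu_j'$ be defined like $\mu_j$, but counting only discarded intervals, so that $\mu_j\le\mu_j'+B/\Lambda\le\mu_j'+1$. On $\{j\le j^*\}$ put
\begin{align*}
	\Phi_j(y)&=\prod_{J\in\cO_j}\phi_J(y),&
	V_j&=e^{\theta\mu_{j-1}'}\int_{m_j-w_j}^{m_j}\Phi_j(y)\dd y,\\
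	\Phi_j'(y)&=\prod_{J\in\cK_j}\phi_J(y),&
	V_j'&=e^{\theta\mu_j'}\int_{m_j-w_j}^{m_j}\Phi_j'(y)\dd y,
\end{align*}
and let $V_j=V_j'=0$ on $\{j>j^*\}$.

If $J$ is high and $m_j-w_j\le y<m_j$, then $(1+\eta)^{-2}\rho_J(m_j)\le\rho_J(y)\le1/\Lambda$. By \eqref{eq:phi} we get $\log\phi_J(y)\ge\theta\rho_J(m_j)$. Hence
\begin{align}\label{eq:VV}
	V_j'\le V_j .
\end{align}
If $J\in\cO_j$ and $y\le m_j-w_j/2$, then $1/\rho_J(y)\ge\eta^2\Lambda/4$, which is large. By \eqref{eq:phi}, the function $\phi_J$ is increasing in this range and satisfies $\phi_J(y)\ge\exp(\rho_J(y)/16)\ge1$. Integrating over $[m_j-w_j,m_j-w_j/2]$ gives, on $\{j\le j^*\}$,
\begin{align}\label{eq:Vlow}
	V_j'\ge\frac{w_j}2\,e^{\theta\mu_j'}\,\Phi_j'(m_j-w_j)\ge\frac{w_j}2\exp(\theta\mu_j'+\alpha_j/16).
\end{align}

Next we bound $\E(V_{j+1}\mid\fG_j)$ on $\{j<j^*\}$. Since $m_{j+1}\le m_j$, it is at most
\begin{align*}
	e^{\theta\mu_j'}\int_{-\infty}^{m_j}\E\bigl(\Phi_{j+1}(y)\,1\{y\ge m_{j+1}-w_{j+1}\}\mid\fG_j\bigr)\dd y .
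\end{align*}
Given $\fG_j$, the values at the midpoints are independent. So \eqref{eq:mart} shows that the range $y\ge m_j-w_j$ contributes at most $V_j'$.

Now let $y=m_j-x$ with $x>w_j$. The indicator vanishes unless
\begin{align*}
	m_{j+1}\le m_j-x+w_j/\sqrt2\le m_j-x/4 .
\end{align*}
In that case $W-\ell_J\le-x/4$ at the midpoint of some $J\in\cK_j$. For a given $J$ this has conditional probability at most $\exp(-2^jx^2/8)$. We bound the two factors that belong to this $J$ by a constant, apply \eqref{eq:mart} to the others, and use $\phi_J(y)\ge1$. The integrand is then at most
\begin{align*}
	cK^2\exp(-2^jx^2/8)\,\Phi_j'(y)\le cK^2\exp(-2^jx^2/8)\,\Phi_j'(m_j-w_j).
\end{align*}
By the first inequality in \eqref{eq:Vlow}, the range $x>w_j$ contributes at most
\begin{align*}
	cK^2\,V_j'\cdot\frac2{w_j}\int_{w_j}^\infty\exp(-2^jx^2/8)\dd x
	\le cK^2\exp(-\eta^2\Lambda/8)\,V_j'\le V_j'/K .
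\end{align*}

Together with \eqref{eq:VV} this proves $\E V_{j+1}\le(1+1/K)\E V_j$. Since $V_0\le cw_0$ and $R\le3K$, we obtain $\E V_j'\le cw_0$. The claim follows from \eqref{eq:Vlow} and $w_0/w_j=2^{j/2}$.
\end{proof}

\subsection{Lower Bound for \texorpdfstring{$\prob(E)$}{P(E)}}

Put $b=\lceil\log_2K\rceil$. Let $G$ be the event that, for all $j\le R+b$, the oscillation of $W$ on each dyadic interval of length $2^{-j}$ is at most $2^{-j/2}\sqrt K\log K$. The favorable event for our algorithm is
\begin{align*}
	E=G\cap\{\text{fewer than $B$ alarms occur}\}\cap\bigcap_{\pi\in\Pi}F_\pi .
\end{align*}

\begin{lem}\label{lem:E}
We have $\prob(E^c)\le\exp(-cK\log^2K)$.
\end{lem}
\begin{proof}
The reflection principle gives $\prob(G^c)\le2^{R+b+1}\cdot4\exp(-K\log^2K/8)$.

Fix $\pi\in\Pi$. Lemma~\ref{lem:moment} and $\theta\ge1/16$ show that the first condition in the definition of $F_\pi$ fails with probability at most $c\,2^{R/2}\exp(-K\log^2K/16)$. Given $\fG_j$, the $\fG_{j+1}$-measurable variable $\xi_j$ is the largest modulus of at most $K^2$ standard normal variables. Thus $\E(\exp(\xi_j^2/4)\mid\fG_j)\le\sqrt2K^2$ on $\{j\le j^*\}$. Since $\omega_0=|W(1)|$, the second condition fails with probability at most $(\sqrt2K^2)^{R+2}\exp(-K\log^2K/4)$. By \eqref{eq:Pi}, the sum of these bounds over $\pi$ is at most $\exp(-cK\log^2K)$.

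It remains to consider the alarms. For $\pi\in\Pi$ and $(j,i)\in\pi$, let $C^\pi_{j,i}$ be the event that the $\pi$-run reaches round $j$, that $\cO_j$ has an $i$-th interval $J$, and that $W-\ell_J<-\eta h_j/2$ at some multiple of $2^{-j-b}$ in $J$. This event belongs to $\fG_{j+b}$. Given $\fG_j$, the events $C^\pi_{j,i}$ with the same $j$ are independent, and by \eqref{eq:bridge} each has probability at most $\exp(-\eta^2\Lambda/2)$. If $|\pi|=B$, then at least $B/b$ elements of $\pi$ have their rounds in one residue class modulo $b$. Conditioning successively along this class gives
\begin{align}\label{eq:alarms}
	\prob\Bigl(\bigcap_{(j,i)\in\pi}C^\pi_{j,i}\Bigr)\le\exp\bigl(-\eta^2\Lambda B/(2b)\bigr)\le\exp(-K^{6/5}).
\end{align}

Suppose that $G$ holds and that at least $B$ alarms occur. Let $\pi$ consist of the first $B$ positions of alarms in lexicographic order. The $\pi$-run and the true run have the same sets $\cO_j$ up to and including the round of the $B$-th alarm. On $G$, for $J\in\cO_j$, the function $W-\ell_J$ oscillates by at most $2\cdot2^{-j/2}\log K\le\eta h_j/2$ on each dyadic subinterval of $J$ of length $2^{-j-b}$. Hence $C^\pi_{j,i}$ occurs for every $(j,i)\in\pi$. Summing \eqref{eq:alarms} over $\pi$ completes the proof.
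\end{proof}

\subsection{Error and Mean Cost of the Algorithm}

Let $\delta_j$ be the maximum over all $\pi$-runs, $\pi\in\Pi$, of $\E(e^{-L_j}1\{j\le j^*\})$.

\begin{prop}\label{prop:error}
For both rules \eqref{eq:L1} and \eqref{eq:L2} and all $p\ge1$ we have
\begin{align*}
	\E\Delta^p&\le2e^{-pK}+e^{o(K)}\sum_{j=0}^R2^{-jp/2}\delta_j,\\
	\prob(\Delta>e^{-K})&\le\exp(-cK\log^2K)+e^{o(K)}\sum_{j=0}^R\delta_j .
\end{align*}
\end{prop}
\begin{proof}
Let $D_j$ be the event that an interval discarded in round $j$ contains a minimizer of $W$. On $E$ the true run is a $\pi$-run with $\pi\in\Pi$, and it reaches round $R$ by Lemma~\ref{lem:cap}. By the definition of $G$, we have $\Delta\le K2^{-j/2}$ on $E\cap D_j$. If $E$ occurs but no $D_j$ does, then a minimizer lies in an interval of $\cO_R$, and $\Delta\le K2^{-R/2}\le e^{-K}$. Moreover, $\Delta\le-M$ has moments of all orders, so the Cauchy--Schwarz inequality and Lemma~\ref{lem:E} give $\E(\Delta^p1_{E^c})\le e^{-pK}$. It therefore suffices to show that
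\begin{align}\label{eq:Dj}
	\prob(E\cap D_j)\le e^{o(K)}\delta_j .
\end{align}

On $E\cap D_j$ there is a $\pi\in\Pi$ such that the $\pi$-run reaches round $j$ and has an interval $J\in\cH_j$ that passes its test although $\min_JW\le m_j$. Fix $\pi$, and condition on $\fG_j$ and on the values at the test points of round $j$ of the $\pi$-run. If $J$ passes, then $W-m_j\ge(1-\eta)(\ell_J-m_j)$ at its endpoints and division points. By \eqref{eq:rho}, each subinterval $J'$ of the division then satisfies
\begin{align*}
	2/\rho_{J'}(m_j)\ge(1-\eta)^2L_j\ge L_j-c\eta K .
\end{align*}
There are at most $K^3$ such subintervals in round $j$. By \eqref{eq:bridge}, the conditional probability that $W$ reaches $m_j$ on one of them is at most $K^3e^{c\eta K}e^{-L_j}$. Taking expectations and summing over $\pi$ gives \eqref{eq:Dj}, in view of \eqref{eq:Pi}.
\end{proof}

\begin{prop}\label{prop:cost}
The algorithm with levels \eqref{eq:L2} satisfies
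\begin{align*}
	\E\nu\le\Bigl(2\int_0^1g(u)\dd u+o(1)\Bigr)K^2 .
\end{align*}
\end{prop}
\begin{proof}
By \eqref{eq:bridge} we have $\prob(H^c)\le2(R+1)K^2\exp(-2\eta^2\Lambda)\le K^{-3}$. So $\E(\nu1_{H^c})\le1$ by \eqref{eq:cost}. On $H$ we use Lemma~\ref{lem:tests}.

The variable $X(t)$ is the maximum of $W(t)-\min_{[0,t]}W$ and $W(t)-\min_{[t,1]}W$. These are independent and distributed as the moduli of centered normal variables with variances $t$ and $1-t$. Hence the density of $X(t)$ at $x$ is at most $4x/(\pi\sqrt{t(1-t)})$, and the integral of this bound over $t$ is $4x$. Since $f(x)/x^2\le cK$ for $x\ge1$, we get
\begin{align*}
	\E\int_0^1\frac{f(X(t))}{X(t)^2}\,1\{X(t)\ge2^{-R/2}\}\dd t
	&\le4\int_{2^{-R/2}}^1\frac{f(x)}x\dd x+cK\\
	&=\Bigl(4\int_0^1g(u)\dd u+o(1)\Bigr)K^2 . \qedhere
\end{align*}
\end{proof}

\subsection{Lower Bound for \texorpdfstring{$\prob(A)$}{P(A)}}

Denisov's theorem \cite{Denisov} states that the minimizer of $W$ has the arcsine law, and that given its position the two parts of $X$, read away from the minimizer, are independent Brownian meanders. By Imhof's relation \cite{Imhof}, a meander of length $s$ has the density $\sqrt{\pi s/2}\,/\,Y(s)$ with respect to a three-dimensional Bessel process $Y$ started at $0$. Let $Y_1,Y_2$ be independent copies of $Y$. Put $X_s(t)=Y_1(s-t)$ for $t\le s$ and $X_s(t)=Y_2(t-s)$ for $t\ge s$. Then the two results combine to
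\begin{align}\label{eq:DI}
	\prob(X\in\cdot\,)=\frac12\int_0^1\E\left(\frac{1\{X_s\in\cdot\,\}}{Y_1(s)\,Y_2(1-s)}\right)\dd s .
\end{align}

\begin{lem}\label{lem:A}
We have $\prob(A)\ge\exp(-\kappa K-o(K))$. If $\kappa=0$, then $\prob(A)\to1$.
\end{lem}
\begin{proof}
Let $\sigma$ be the first time at which $Y$ hits $x_0=\exp(-K-2K^{2/3})$. After time $\sigma$ we use the clock $u=\int_\sigma^tY(t')^{-2}\dd t'$. By It\^o's formula, $\log Y$ becomes in this clock
\begin{align*}
	Z(u)=\log x_0+u/2+\beta(u),
\end{align*}
where $\beta$ is a Brownian motion independent of $\sigma$. Extend $z$ to $[0,S+1]$ with slope $1/2$, put $u_1=(S+1)K$, and define $\tilde\beta$ on $[0,u_1]$ by
\begin{align*}
	Z(u)=\log x_0+Kz(u/K)+\tilde\beta(u).
\end{align*}
Let $\Gamma$ be the set of continuous functions on $[0,u_1]$ that are bounded in modulus by $K^{2/3}$ and oscillate by at most $\eta/2$ on every interval of length $K^{-1/3}$. Gaussian tail bounds give $\prob(\beta\in\Gamma)\to1$. The function $\beta-\tilde\beta$ is deterministic with squared Cameron--Martin norm $\kappa K$, and $\Gamma$ is symmetric. So the Cameron--Martin formula and Jensen's inequality give $\prob(\tilde\beta\in\Gamma)\ge e^{-\kappa K/2}\prob(\beta\in\Gamma)$. Consequently the event $Q=\{\tilde\beta\in\Gamma,\ \sigma\le1/K\}$ satisfies
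\begin{align}\label{eq:Q}
	\prob(Q)\ge(1-o(1))\,e^{-\kappa K/2}.
\end{align}

Assume that $Q$ occurs. For $u\le SK$ we have $Z(u)\le-K^{2/3}$. Hence the clock reaches $SK$ before time $1/K+SK\exp(-2K^{2/3})\le2/K$. Furthermore, $1+Z(u)/K\ge z(u/K)-\eta$. Since $\psi$ is non-decreasing,
\begin{align}\label{eq:oneside}
	\int_0^{2/K}\frac{\psi\bigl(1+\log(Y(t))/K\bigr)}{Y(t)^2}\dd t\ge K\int_0^S\psi(z(\tau)-\eta)\dd\tau .
\end{align}

Next let $t\le1$ with $Y(t)\ge e^{-K}$. Then $t>\sigma$, and we let $u$ be the corresponding clock value. We have $u\ge1$, because $Z<-K$ on $[0,1]$. We also have $u\le u_1-1$, because $Z>0$ on $[u_1-2,u_1]$. For $|u'-u|\le K^{-1/3}$ we get $|Z(u')-Z(u)|\le\eta/2+K^{-1/3}\le\eta$. So each of the clock intervals $[u-K^{-1/3},u]$ and $[u,u+K^{-1/3}]$ corresponds to a time interval of length at least
\begin{align*}
	e^{-2\eta}\,Y(t)^2K^{-1/3}\ge Y(t)^2/\sqrt K .
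\end{align*}
It follows that $t\ge Y(t)^2/\sqrt K$, and that $Y(t')\ge(1-\eta)Y(t)$ whenever $|t'-t|\le Y(t)^2/\sqrt K$. In particular, $Y\le K^{1/4}$ on $[0,1]$.

If $Q$ occurs for both $Y_1$ and $Y_2$ and if $2/K\le s\le1-2/K$, then $X_s$ therefore satisfies \eqref{eq:A1}, and it satisfies \eqref{eq:A2} by \eqref{eq:oneside}. Hence \eqref{eq:DI} gives $\prob(A)\ge\frac14K^{-1/2}\prob(Q)^2$, and the first claim follows from \eqref{eq:Q}. If $\kappa=0$, then $\prob(Q)\to1$. The second claim follows because the density in \eqref{eq:DI} is integrable and does not depend on $K$.
\end{proof}

\subsection{Error of an Arbitrary Algorithm}

Consider any algorithm, and reveal $W(1)$ to it after it has stopped. Let $\fA$ be the $\sigma$-algebra generated by the seed and all observations. The sites divide $[0,1]$ into $N\le\nu+1$ intervals, and we define $m$, $q_J$, and $q$ for this partition as in \eqref{eq:q}.

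\begin{lem}\label{lem:cond}
For every positive $\fA$-measurable $y$ we have
\begin{align*}
	\prob\left(|\widehat M-M|>\frac y{16N}\Bigm|\fA\right)\ge\frac12e^{-q(y)} .
\end{align*}
\end{lem}
\begin{proof}
Condition on $\fA$, and put $D=m-M$ and $d=m-\widehat M$. By \eqref{eq:bridge}, the distribution function of $D$ is $\prod_J(1-e^{-q_J(x)})$ for $x>0$. If $d\le y/2$, then $D>y$ implies $|D-d|>y/2$, and $D>y$ has probability at least $e^{-q(y)}$.

Let $d>y/2$. Each $q_J$ is a quadratic polynomial with nonnegative coefficients, so $xq_J'(x)\le2q_J(x)$. The density of $D$ at $x$ is thus at most
\begin{align*}
	\sum_Jq_J'(x)e^{-q_J(x)}\le\frac2x\sum_Jq_J(x)e^{-q_J(x)}\le\frac Nx .
\end{align*}
The interval $\{x:|x-d|\le y/(16N)\}$ lies in $[y/4,\infty[$. It therefore contains $D$ with probability at most $1/2$.
\end{proof}

\begin{cor}\label{cor:lower}
Let $0<U'<U$, and put $P=\prob(A\cap\{\nu\le U'K^2\})$. Every algorithm satisfies
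\begin{align*}
	\E|\widehat M-M|^p&\ge cK^{-2p}e^{-pK}\cdot P&&\text{if }g(u)=p\,u^+,\\
	\prob(|\widehat M-M|>e^{-K})&\ge\tfrac12e^{-rK}\cdot P&&\text{if }g\text{ is the constant }r .
\end{align*}
\end{cor}
\begin{proof}
Consider the event that $\nu\le U'K^2$ and that $q(y)<f(y)$ for some $y\ge e^{-(1-\eta)K}$. By continuity we may take $y$ rational, so this event belongs to $\fA$ and $y$ can be chosen $\fA$-measurably. By Lemma~\ref{lem:count}, the event contains $A\cap\{\nu\le U'K^2\}$. Now apply Lemma~\ref{lem:cond} on it. In the first case $y^pe^{-q(y)}\ge e^{-pK}$. In the second case $e^{-q(y)}\ge e^{-rK}$ and $y/(16N)\ge e^{-K}$.
\end{proof}

%-------------------------------------------------------------------
\section{Proof of Theorems~\ref{thm:fixed}, \ref{thm:mean}, and~\ref{thm:pac}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
For the upper bound we use the levels \eqref{eq:L1}. Since $x\mapsto(K-\theta x)^+$ is non-increasing, \eqref{eq:cost} shows that for every path
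\begin{align*}
	\nu\le1+\eta K^2+\frac12\int_0^\infty(K-\theta x)^+\dd x=1+\eta K^2+\frac{2K^2}{1-3\eta}.
\end{align*}
So $\nu\le n$ for a suitable $K=(1-o(1))\sqrt{n/2}$. As $e^{-L_j}\le e^{-K+\theta\mu_j}$, Lemma~\ref{lem:moment} gives $\delta_j\le c\,2^{j/2}e^{-K}$. For $p\ge1$, Proposition~\ref{prop:error} then yields
\begin{align*}
	\E\Delta^p\le2e^{-pK}+e^{-K+o(K)}\sum_{j=0}^R2^{-j(p-1)/2}\le e^{-K+o(K)} .
\end{align*}

For the lower bound take $g(u)=p\,u^+$, $S=4p$, and
\begin{align*}
	z(\tau)=1-\bigl((1-\tau/4)^+\bigr)^2 .
\end{align*}
Then $z'(\tau)-1/2=-\min(\tau,4)/8$, and \eqref{eq:Ukappa} gives
\begin{align*}
	U=4p\,(p-1/3),\qquad\kappa=1/3+(p-1)=p-2/3 .
\end{align*}
Let $0<U'<U$ and $K=\sqrt{n/U'}$. An algorithm with $\nu\le n$ has $P=\prob(A)$ in Corollary~\ref{cor:lower}. Together with Lemma~\ref{lem:A} we obtain
\begin{align*}
	e_p(n)^p\ge\exp\bigl(-(p+\kappa+o(1))\sqrt{n/U'}\bigr).
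\end{align*}
Let $U'\uparrow U$, and note that $(p+\kappa)/\sqrt U=\sqrt{1-1/(3p)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Let $g(u)=p\,u^+$. For the upper bound we use the levels \eqref{eq:L2} with $K=\sqrt{n/p'}$, where $p'>p$. By Proposition~\ref{prop:cost} we have $\E\nu\le(p+o(1))K^2\le n$ for large $n$. Since $2^{-jp/2}e^{-L_j}\le e^{-pK}$, Proposition~\ref{prop:error} gives $\E\Delta^p\le e^{-pK+o(K)}$. Let $p'\downarrow p$.

For the lower bound take $S=2$ and $z(\tau)=\tau/2$, so that $U=p$ and $\kappa=0$. Let $0<U''<U'<U$ and $K=\sqrt{n/U''}$. If $\E\nu\le n$, then Markov's inequality and Lemma~\ref{lem:A} give
\begin{align}\label{eq:markov}
	\prob(A\cap\{\nu\le U'K^2\})\ge1-U''/U'-o(1).
\end{align}
Corollary~\ref{cor:lower} thus yields $\bar e_p(n)\ge e^{-K-o(K)}$. Let $U''\uparrow p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pac}]
Put $K=\log(1/\eps)$. For the upper bound let $g$ be a constant $r'>r$, and use the levels \eqref{eq:L2}. Then $\delta_j\le e^{-r'K}$, and Proposition~\ref{prop:error} gives $\prob(\Delta>\eps)\le e^{-r'K+o(K)}\le\eps^r$ for small $\eps$. By Proposition~\ref{prop:cost} we have $\E\nu\le(2r'+o(1))K^2$. Let $r'\downarrow r$.

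For the lower bound let $g$ be a constant $r'\in{]0,r[}$, and take $S=2$ and $z(\tau)=\tau/2$. Then $U=2r'$ and $\kappa=0$. Let $0<U''<U'<U$. An algorithm with $\E\nu\le U''K^2$ satisfies \eqref{eq:markov}. By Corollary~\ref{cor:lower},
\begin{align*}
	\prob(|\widehat M-M|>\eps)\ge\tfrac12\bigl(1-U''/U'-o(1)\bigr)\,\eps^{r'}>\eps^r
\end{align*}
for small $\eps$. Hence $n(\eps,\eps^r)\ge U''K^2$ for small $\eps$. Let $U''\uparrow2r'$ and $r'\uparrow r$.
\end{proof}

%-------------------------------------------------------------------
\end{document}
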